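\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\cU}{\mathcal{U}}

\title{One Bit of Memory Suffices for Equilibria\\ in Multiplayer Shortest-Path and Terminal Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the memory that equilibria require in turn-based multiplayer games on finite graphs. Shortest-path games and terminal games may have no memoryless Nash equilibrium, and the known general constructions use memory that grows with the number of players. We prove that one bit is always enough in both classes, whatever the number of players. This is optimal. The equilibrium is pure, works from all initial vertices at once, and is computable in polynomial time. In terminal games, and in shortest-path games with positive weights, it can be chosen secure. For quantitative reachability games with arbitrary goal sets and positive weights, we obtain a secure equilibrium that stores only the set of goals visited so far and one more bit. In contrast, subgame perfect equilibria may need memory linear in the size of the graph, already with three players.
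\end{abstract}

\section*{Introduction}

\subsection*{General framework.}
In a game on a graph, several players move a token along the edges, each pursuing an objective of their own. Such games model systems of interacting components. An equilibrium is then a family of controllers from which no component wants to depart, and its memory is the number of states that these controllers need.

Two classes of games have received particular attention. In a \emph{quantitative reachability game}, each player wants to reach a goal set at minimal cost~\cite{BBDG13}. When the goal is common to all players, one speaks of a \emph{shortest-path game}. In a \emph{terminal game}, the outcome depends only on where the play ends up.

Nash equilibria exist in both classes, by a classical argument~\cite{TR97,BDS13}: the players follow an agreed play, and the first one to leave it is punished by all the others. Each player calls for a different punishment, so the memory has to record who deviated. Boros and Gurvich~\cite{BG03} asked whether memory can be avoided altogether. With three players it cannot, either in shortest-path games with positive weights~\cite{GO14} or in terminal games~\cite{BGMOV18}. This leaves a gap between a lower bound of two states and an upper bound that grows with the number of players.

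\subsection*{Our contribution.}
Brihaye, Bruy\`ere, De Pril and Gimbert~\cite{BBDG13} conclude their study of quantitative reachability games by asking for the memory needed by each kind of equilibrium, and for extensions of their results to weighted edges. We consider the following problem.

\begin{problem}\label{pb:memory}
How many memory states guarantee the existence of a Nash (resp.\ secure, subgame perfect) equilibrium? Must this number grow with the number of players, or with the graph?
\end{problem}

Our main result, Theorem~\ref{th:main}, gives a Nash equilibrium with two memory states for a class of payoff functions that we call \emph{tame}. It does not identify the deviator: a single memoryless strategy profile punishes everybody. We prove the following statements about Problem~\ref{pb:memory}.
\begin{itemize}
\item Every shortest-path game with nonnegative weights has a Nash equilibrium with two memory states, and so does every reachability game with absorbing goal sets. In general $k+2$ states suffice, where $k$ counts only the players whose goal set is not a union of strongly connected components (Theorem~\ref{th:nash}).
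\item Every terminal game has a secure equilibrium with two memory states. So does every reachability game with positive weights whose goal sets are common or absorbing (Theorem~\ref{th:secure}).
\item Every $n$-player reachability game with positive weights has a secure equilibrium with $2^{n+1}$ memory states, independently of the graph and of the weights (Corollary~\ref{cor:secure}).
\item Subgame perfect equilibria may need $\Omega(|V|)$ memory states in three-player shortest-path games (Theorem~\ref{th:spe}).
\end{itemize}
By~\cite{GO14,BGMOV18}, the bound of two states cannot be lowered. The memory needed for Nash and secure equilibria is thus determined exactly in terminal games and in shortest-path games with positive weights. We do not settle whether constant memory suffices for Nash equilibria when arbitrary goal sets lie on common cycles.

\subsection*{Related work.}
Brihaye, De Pril and Schewe~\cite{BDS13} obtain Nash equilibria with $|V|+n$ memory states for a wide class of cost functions. Main~\cite{Main24} gives bounds that are quadratic in $n$ and independent of the graph, for the harder task of doing at least as well as a given equilibrium. The automata in these two papers read vertices, whereas ours read edges. In our model the classical construction uses $n+1$ states (see Section~\ref{sec:memory}).

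Memoryless equilibria are known to exist in special cases. These include two-player terminal games~\cite{BG03}, two-player shortest-path games with positive weights~\cite{BEGV24}, and terminal games in which each player owns one vertex~\cite{BGM25}. They also include games with at most three terminals in which everyone prefers termination~\cite{BGM25}. We do not address the memoryless question of~\cite{BG03,BGMOV18} for arbitrary games in which everyone prefers termination. For qualitative reachability, randomisation can replace memory~\cite{AMS26}. All our strategies are pure.

Secure equilibria were introduced in~\cite{CHJ06}, and two-player weighted games are treated in~\cite{BMR14}. For multiplayer reachability games with unit costs, \cite{BBDG13} decides their existence in exponential space and shows that finite memory suffices. The strategies built there store histories of length proportional to $n|V|$. De Pril et al.~\cite{DFKSV14} then proved that secure equilibria always exist in these games. Finite-memory subgame perfect equilibria are obtained in~\cite{BBMR15}.

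Our construction settles the vertices one after the other, as do the Dijkstra-type algorithms for zero-sum games~\cite{K08,AHMS12}. The threat of refusing to terminate appears in the short proof of~\cite{BGLNP24} for games where each player owns one vertex. The new point is that the threats needed at all the steps, against all the players, are carried out by one memoryless profile.

\subsection*{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:main} the proof of the main theorem. Sections~\ref{sec:nash} and~\ref{sec:secure} apply it to Nash and secure equilibria. Section~\ref{sec:spe} gives the lower bound for subgame perfect equilibria.

\section{Preliminaries}\label{sec:prelim}

\subsection{Games, Strategy Profiles and Equilibria}

An \emph{arena} consists of a set $\Pi=\{1,\dots,n\}$ of players, a finite directed graph $(V,E)$ in which every vertex has a successor, and a partition $(V_i)_{i\in\Pi}$ of $V$. Player $i$ \emph{owns} the vertices of $V_i$. A \emph{component} is a strongly connected component of the graph.

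A \emph{play} is an infinite path, and a \emph{history} is a nonempty finite path. The suffix $v_kv_{k+1}\ldots$ of a play $\rho=v_0v_1\ldots$ is written $\rho_{\ge k}$. A \emph{strategy} of player $i$ maps each history ending in $V_i$ to a successor of its last vertex. A \emph{profile} consists of one strategy per player. It determines a play from each vertex, called its \emph{outcome}.

\begin{definition}
A \emph{game} is an arena together with a \emph{payoff function} $u_i$ for each player $i$, which maps the plays into a totally ordered set. A profile with outcome $\rho$ from $v$ is a \emph{Nash equilibrium from $v$} if $u_i(\rho')\le u_i(\rho)$ for every player $i$ and every play $\rho'$ from $v$ consistent with the strategies of the players other than $i$.
\end{definition}

The concrete games that we consider are described by costs. Unless stated otherwise, their payoff functions are $u_i=-\Cost_i$.

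\begin{definition}
A \emph{reachability game} gives each player $i$ a goal set $F_i\subseteq V$ and a weight function $\omega_i\colon E\to\mathbb{R}_{\ge0}$. For a play $\rho=v_0v_1\ldots$, we let
\[
\Cost_i(\rho)=\sum_{k<l}\omega_i(v_k,v_{k+1}),\qquad\text{where $l$ is the least index with }v_l\in F_i,
\]
and $\Cost_i(\rho)=+\infty$ if $\rho$ never visits $F_i$. The set $F_i$ is \emph{absorbing} if no edge leaves it. A \emph{shortest-path game} is a reachability game with $F_1=\dots=F_n$.
\end{definition}

The games of~\cite{BBDG13} are the reachability games whose weights all equal $1$.

\begin{definition}
A \emph{terminal game} assigns a vector of $n$ real costs to each component. A play receives the vector of the component in which it eventually stays.
\end{definition}

This includes the classical case~\cite{BG03}, in which the terminals are vertices whose only edge is a loop and all other components share one cost vector. We make no assumption on how this vector compares with those of the terminals.

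For cost vectors $x$ and $y$, write $x\prec_i y$ if either $y_i<x_i$, or $y_i=x_i$, $y\ne x$ and $y_j\ge x_j$ for all $j$. Thus player $i$ minimises their own cost and, among equally good plays, likes to harm the others.

\begin{definition}
A profile with outcome $\rho$ from $v_0$ is a \emph{secure equilibrium from $v_0$} if no player $i$ has a play $\rho'$ from $v_0$, consistent with the other strategies, such that $\Cost(\rho)\prec_i\Cost(\rho')$. It is a \emph{subgame perfect equilibrium} if it induces a Nash equilibrium after every history starting at $v_0$, the costs being those of the whole play.
\end{definition}

Every secure equilibrium is a Nash equilibrium.

\subsection{Memory}\label{sec:memory}

A \emph{memory structure} is a finite set $M$ of states, with an initial state and an update function $M\times E\to M$. A strategy \emph{uses} this structure if its move depends only on the current vertex and the current state. A profile \emph{has $m$ memory states} if all its strategies use one common structure with $m$ states. It is \emph{memoryless} if $m=1$. A memoryless profile is just a map $V\to V$ that selects a successor of each vertex.

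The memory is updated on the edges, that is, on the moves that the players observe. An automaton that reads vertices can do the same once every edge has been subdivided. In this model, the classical equilibrium of~\cite{TR97,BDS13} has one state for the agreed play and one state for each possible deviator.

\subsection{Two-player Zero-sum Games}

We use the following known fact once, in the proof of Theorem~\ref{th:nash}.

\begin{proposition}[\cite{K08}; see also \cite{Main24}]\label{prop:zerosum}
Let $i$ be a player of a reachability game. There are a function $\Val_i\colon V\to[0,+\infty]$, a memoryless strategy $\alpha_i$ of player $i$, and memoryless strategies $\beta_{-i}$ of the other players, with the following property. From every vertex $v$, each play consistent with $\alpha_i$ costs player $i$ at most $\Val_i(v)$, and each play consistent with $\beta_{-i}$ costs player $i$ at least $\Val_i(v)$.
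\end{proposition}

\section{Existence of a One-Bit Equilibrium}\label{sec:main}

\begin{definition}\label{def:tame}
A payoff function $u_i$ is \emph{tame} if it satisfies condition (M) below, and if every component $C$ that contains a cycle has a value $c_i(C)$ satisfying (S1) and (S2).
\begin{itemize}
\item[(M)] If $(v,w)\in E$ and $\rho,\rho'$ are plays from $w$ with $u_i(\rho)\le u_i(\rho')$, then $u_i(v\rho)\le u_i(v\rho')$.
\item[(S1)] Every play all of whose vertices lie in $C$ has payoff $c_i(C)$.
\item[(S2)] If $(v,w)\in E$ with $v,w\in C$, and $\rho$ is a play from $w$, then $u_i(v\rho)\le\max\{u_i(\rho),c_i(C)\}$.
\end{itemize}
\end{definition}

Condition (S2) says that a delay inside a component cannot raise a payoff above the payoff of staying there forever.

\begin{theorem}\label{th:main}
Every game with tame payoff functions has a profile with two memory states that is a Nash equilibrium from every vertex. It can be computed with $O(|V|\cdot|E|)$ comparisons between payoffs of ultimately periodic plays.
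\end{theorem}

The two memory states correspond to two memoryless profiles. The first one, $\sigma$, is the agreed behaviour. The second one, $\tau$, is the punishment.

The idea is as follows. Suppose that the other players keep the token inside a set $U$. Then a deviator can only stay in $U$ forever, or leave $U$ by an edge that the deviator controls. So a player who already takes their best such edge has nothing to gain, and the source of this edge can be removed from $U$. Repeating this argument produces a decreasing sequence of sets $U$. Because the sets are nested, one profile $\tau$ keeps the token inside all of them.

\subsection{The Profiles $\sigma$ and $\tau$}

We \emph{settle} the vertices in successive steps. To settle a vertex $v$ is to choose a successor $\sigma(v)$, which will itself be settled no later than $v$. The play
\[
\pi_v=v\;\sigma(v)\;\sigma(\sigma(v))\ldots
\]
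is therefore defined as soon as $v$ is settled.

The components are processed one at a time, each after all the other components reachable from it. Let $C$ be the current component, and let $U\neq\emptyset$ be its set of unsettled vertices. An \emph{exit} of player $i$ from $U$ is an edge $(v,w)$ with $v\in U\cap V_i$ and $w\notin U$. Such a vertex $w$ is already settled, and we call $u_i(v\pi_w)$ the \emph{value} of the exit. One step consists in applying one of three rules.

\medskip\noindent\textbf{Rule 1.} If some $v\in U$ has no successor in $U$, choose an exit $(v,w)$ of maximal value among those with source $v$. Settle $v$ with $\sigma(v)=w$.

\medskip
Suppose now that Rule~1 does not apply. Then every vertex of $U$ has a successor in $U$, and in particular $C$ contains a cycle. We \emph{record} the set $U$, and define for each player $i$
\[
K_i(U)=\max\bigl(\{c_i(C)\}\cup\{\text{values of the exits of player $i$ from }U\}\bigr).
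\]

\noindent\textbf{Rule 2.} If $K_i(U)>c_i(C)$ for some player $i$, choose one such player and one of their exits $(v,w)$ of value $K_i(U)$. Settle $v$ with $\sigma(v)=w$.

\medskip\noindent\textbf{Rule 3.} Otherwise, settle all the vertices of $U$ at once, choosing $\sigma(v)\in U$ for each $v\in U$.

\medskip
All vertices are settled after at most $|V|$ steps. Let $\rank(v)$ be the number of the step at which $v$ is settled, and let $\cU$ be the family of recorded sets. The punishment always moves to a vertex that was settled as late as possible:
\[
\tau(v)=\text{a successor of $v$ of maximal rank}.
\]

\begin{lemma}\label{lem:basic}
Let $U\in\cU$ and $v\in U$.
\begin{enumerate}
\item We have $\tau(v)\in U$.
\item If $v\in V_i$ is settled at the step that records $U$, then $u_i(\pi_v)=K_i(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the step that records $U$. The vertices of $U$ have rank at least $s$, and the successors of $v$ outside $U$ have rank less than $s$. Since $v$ has a successor in $U$, the first statement follows.

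The second statement is immediate if Rule~2 is applied. If Rule~3 is applied, then $\pi_v$ stays in $U\subseteq C$. Hence $u_i(\pi_v)=c_i(C)=K_i(U)$ by (S1).
\end{proof}

\subsection{The Equilibrium}

For a player $i$ and a vertex $w$, let
\[
B_i(w)=\min\{K_i(U)\mid w\in U\in\cU\}.
\]
If $w$ belongs to no recorded set, we let $B_i(w)=\top$, a new element greater than all payoffs.

The memory states are $0$ and $1$, and the initial state is $0$. The \emph{prescribed} move at $v$ is $\sigma(v)$ in state $0$, and $\tau(v)$ in state $1$. The equilibrium is the profile in which every player always makes the prescribed move. When the token follows an edge $(v,w)$ with $v\in V_i$, the state is updated as follows.
\begin{itemize}
\item If $w$ is the prescribed move, the state does not change.
\item Otherwise the new state is $1$ if $B_i(w)<u_i(\pi_w)$, and $0$ if not.
\end{itemize}
The outcome of this profile from $v$ is $\pi_v$. The owner $i$ is read off the edge, and is not stored.

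\begin{example}\label{ex:triangle}
Take three players, with indices modulo $3$, and vertices $v_1,v_2,v_3,g$. Player $i$ owns $v_i$, and the common goal $g$ carries a loop. The edges $(v_i,v_{i+1})$ have weight $0$ for everybody. The edge $(v_i,g)$ costs $1$ to player $i-1$, costs $2$ to player $i$, and costs $3$ to player $i+1$. Against memoryless opponents, player $i$ should move to $g$ if and only if player $i+1$ does not. Hence no memoryless profile is an equilibrium from all three vertices.

The construction first settles $g$ by Rule~3. It then records $\{v_1,v_2,v_3\}$ and applies Rule~2, say with $\sigma(v_1)=g$. Rule~1 gives $\sigma(v_3)=v_1$, and then $\sigma(v_2)=g$. We get $\tau(v_i)=v_{i+1}$ for all $i$. Under $\sigma$ alone, player~1 would gain by moving to $v_2$. But this move switches the state to $1$. The other two players then return the token to $v_1$, and player~1 can do no better than to pay $2$.
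\end{example}

\subsection{Bounding the Deviations}

Fix a player $i$ and a play $\rho=v_0v_1\ldots$ along which all the other players make the prescribed moves. Let $b_0=0,b_1,b_2,\ldots$ be the memory states along $\rho$. Define
\[
\varphi(v,0)=u_i(\pi_v),\qquad \varphi(v,1)=B_i(v).
\]
We call an index $k$ \emph{good} if $u_i(\rho_{\ge k})\le\varphi(v_k,b_k)$. Our aim is to show that $0$ is good.

\begin{lemma}\label{lem:tail}
Some index is good.
\end{lemma}

\begin{proof}
From some index $k_0$ on, the play $\rho$ stays in a component $C$. Write $c=c_i(C)$. By (S1), $u_i(\rho_{\ge k})=c$ for all $k\ge k_0$. Suppose that no index is good, so that $\varphi(v_k,b_k)<c$ for all $k\ge k_0$.

Fix $k\ge k_0$. A recorded set $U$ that contains $v_k$ is included in $C$, and hence satisfies $K_i(U)\ge c$. So $B_i(v_k)\ge c$. It follows that $b_k=0$ and $u_i(\pi_{v_k})<c$. Consider the rule that settled $v_k$.
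\begin{itemize}
\item It is not Rule~3, since that would give $u_i(\pi_{v_k})=c$ by (S1).
\item If it is Rule~2, then player $i$ does not own $v_k$, since otherwise $u_i(\pi_{v_k})>c$. Therefore $v_{k+1}=\sigma(v_k)$, and this vertex was settled before $v_k$.
\item If it is Rule~1, then every successor of $v_k$ was settled before $v_k$.
\end{itemize}
Thus $\rank(v_{k+1})<\rank(v_k)$ for all $k\ge k_0$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:step}
If $k+1$ is good, then $k$ is good.
\end{lemma}

\begin{proof}
Write $v=v_k$, $w=v_{k+1}$ and $\rho'=\rho_{\ge k+1}$, so that $\rho_{\ge k}=v\rho'$. We begin with two observations, valid for every recorded set $U$ that contains $v$.
\begin{itemize}
\item[(a)] If $w\in U$ and $u_i(\rho')\le B_i(w)$, then $u_i(v\rho')\le K_i(U)$.

Indeed, let $C$ be the component that includes $U$. Both $B_i(w)$ and $c_i(C)$ are at most $K_i(U)$, so the claim follows from (S2).
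\item[(b)] If $v\in V_i$, $w\notin U$ and $u_i(\rho')\le u_i(\pi_w)$, then $u_i(v\rho')\le K_i(U)$.

Indeed, (M) gives $u_i(v\rho')\le u_i(v\pi_w)$, and the right-hand side is the value of an exit of player $i$ from $U$.
\end{itemize}
We now distinguish three cases.

\smallskip\noindent\emph{The move is prescribed and $b_k=0$.} Then $w=\sigma(v)$ and $b_{k+1}=0$. So $u_i(\rho')\le u_i(\pi_w)$, and (M) yields $u_i(v\rho')\le u_i(v\pi_w)=u_i(\pi_v)$.

\smallskip\noindent\emph{The move is prescribed and $b_k=1$.} Then $w=\tau(v)$ and $b_{k+1}=1$, so $u_i(\rho')\le B_i(w)$. By Lemma~\ref{lem:basic}(1), every recorded set that contains $v$ also contains $w$. Observation (a) applies to each of these sets, and gives $u_i(v\rho')\le B_i(v)$.

\smallskip\noindent\emph{The move is not prescribed.} Then $v\in V_i$. The update rule selects the smaller of the two bounds at $w$, so
\[
u_i(\rho')\le\varphi(w,b_{k+1})=\min\{u_i(\pi_w),B_i(w)\}.
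\]
For each recorded set that contains $v$, one of (a) and (b) applies. Therefore $u_i(v\rho')\le B_i(v)$, which is the claim if $b_k=1$.

Suppose that $b_k=0$. If $v$ was settled by Rule~2 or Rule~3, let $U$ be the set recorded at that step. Then $B_i(v)\le K_i(U)=u_i(\pi_v)$ by Lemma~\ref{lem:basic}(2), and we are done. If $v$ was settled by Rule~1, then $(v,w)$ is one of the exits among which $\sigma(v)$ was chosen. So (M) gives $u_i(v\rho')\le u_i(v\pi_w)\le u_i(\pi_v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:tail} and~\ref{lem:step}, the index $0$ is good. That is, $u_i(\rho)\le u_i(\pi_{v_0})$. The player $i$, the vertex $v_0$ and the play $\rho$ were arbitrary, so the profile is a Nash equilibrium from every vertex.

There are at most $|V|$ steps, and each needs $O(|E|)$ comparisons. Computing the update on one edge needs $O(|V|)$ comparisons. All the values compared are payoffs of ultimately periodic plays.
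\end{proof}

\section{Memory of Nash Equilibria}\label{sec:nash}

Call a player of a reachability game \emph{splitting} if their goal set is not a union of components. A player with an absorbing goal set is not splitting. Neither is a player whose goal vertices lie on no cycle.

\begin{theorem}\label{th:nash}
Every reachability game with $k$ splitting players has a profile with $k+2$ memory states that is a Nash equilibrium from every vertex. Every shortest-path game has such a profile with two memory states.
\end{theorem}

\begin{lemma}\label{lem:tamecost}
If player $i$ is not splitting, then $-\Cost_i$ is tame.
\end{lemma}

\begin{proof}
Let $(v,w)$ be an edge and $\rho$ a play from $w$. The cost $\Cost_i(v\rho)$ equals $0$ if $v\in F_i$, and $\omega_i(v,w)+\Cost_i(\rho)$ otherwise. This gives (M).

If a component $C$ is included in $F_i$, then every play that starts in $C$ has cost $0$. So (S1) and (S2) hold with $c_i(C)=0$. Otherwise $C$ is disjoint from $F_i$. Then (S1) holds with $c_i(C)=-\infty$, and (S2) holds because the weights are nonnegative.
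\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nash}]
Let $W$ be the set of splitting players. For $i\in W$, let $\Val_i$, $\alpha_i$ and $\beta_{-i}$ be given by Proposition~\ref{prop:zerosum}. Form an arena $A'$ by keeping, at the vertices of each $i\in W$, only the edge selected by $\alpha_i$. Every component of $A'$ is included in a component of the original arena. So the players outside $W$ are not splitting in $A'$, and their payoffs are tame by Lemma~\ref{lem:tamecost}. Give the players of $W$ constant payoffs, and apply Theorem~\ref{th:main} in $A'$.

Extend the resulting profile to the original arena by adding one memory state for each $i\in W$. This state is entered from $0$ or $1$ when player $i$ departs from $\alpha_i$, and it is never left. In it, player $i$ follows $\alpha_i$ and the others follow $\beta_{-i}$.

A deviation by a player outside $W$ keeps the play in $A'$, so it is not profitable. Let now $i\in W$. Let $\rho$ be the outcome, and let $\rho'\ne\rho$ be obtained by a deviation of player $i$. Their longest common prefix $h$ ends at a vertex $v\in V_i$. If $h$ visits $F_i$, the two plays have the same cost for $i$. Otherwise, let $x$ be the total $\omega_i$-weight of $h$. From $v$ on, the play $\rho$ is consistent with $\alpha_i$, and $\rho'$ is consistent with $\beta_{-i}$. Hence
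\[
\Cost_i(\rho)\le x+\Val_i(v)\le\Cost_i(\rho').
\]
This proves the first statement.

In a shortest-path game, all costs are determined at the first visit to the goal. We may therefore replace the outgoing edges of each goal vertex by a loop, solve the new game, and play arbitrarily from the goal on. In the new game the goal is absorbing, so $k=0$.
\end{proof}

\begin{remark}\label{rem:optimal}
Two states are necessary, even for a single initial vertex. Gurvich and Oudalov~\cite{GO14} give a three-player shortest-path game with positive weights and no memoryless Nash equilibrium. Boros et al.~\cite{BGMOV18} give a three-player terminal game with none. Since secure equilibria are Nash equilibria, these examples also show that Theorem~\ref{th:secure} below is optimal.
\end{remark}

\section{Memory of Secure Equilibria}\label{sec:secure}

\begin{theorem}\label{th:secure}
Each of the following games has a profile with two memory states that is a secure equilibrium from every vertex:
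\begin{enumerate}
\item terminal games;
\item reachability games with positive weights and absorbing goal sets;
\item shortest-path games with positive weights.
\end{enumerate}
When the data are rational, this profile can be computed in polynomial time.
\end{theorem}

\begin{proof}
Give player $i$ the payoff
\[
u_i(\rho)=\bigl(-\Cost_i(\rho),\ \Cost_1(\rho),\dots,\Cost_n(\rho)\bigr),
\]
ordered lexicographically. If $\Cost(\rho)\prec_i\Cost(\rho')$, then $u_i(\rho)<u_i(\rho')$. So a Nash equilibrium for these payoffs is a secure equilibrium. By Theorem~\ref{th:main}, it is enough to check that they are tame.

(1) The payoff of a play depends only on the component in which it eventually stays. Conditions (M), (S1) and (S2) are immediate.

(2) Let $(v,w)$ be an edge and $\rho$ a play from $w$. For every player $j$ we have $\Cost_j(v\rho)=a_j+\Cost_j(\rho)$, where $a_j=\omega_j(v,w)$ if $v\notin F_j$, and $a_j=0$ if $v\in F_j$. In the second case we use that $F_j$ is absorbing. The numbers $a_j$ are finite and do not depend on $\rho$, so (M) holds.

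Let $C$ be a component that contains a cycle. Each $F_j$ either includes $C$ or is disjoint from it. Put $z_j=0$ in the first case, and $z_j=+\infty$ in the second. The plays that stay in $C$ have cost vector $z$, which gives (S1). Moreover, every play that starts in $C$ costs player $j$ at most $z_j$.

For (S2), let $v,w\in C$. If $v\notin F_i$ and $\Cost_i(\rho)$ is finite, then $\Cost_i(v\rho)>\Cost_i(\rho)$, because the weights are positive. Thus $u_i(v\rho)<u_i(\rho)$. In all other cases, $\Cost_i(v\rho)=z_i$ and $\Cost_j(v\rho)\le z_j$ for every $j$. Thus $u_i(v\rho)\le c_i(C)$.

(3) This reduces to (2) by making the goal absorbing, as in the proof of Theorem~\ref{th:nash}.

Finally, each play that occurs in the construction consists of a path and a cycle of total length $O(|V|)$. Its cost vector is computable in polynomial time.
\end{proof}

Arbitrary goal sets are handled through the extended game used in~\cite{BBGRV20}.

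\begin{corollary}\label{cor:secure}
Every $n$-player reachability game with positive weights has, from every initial vertex, a secure equilibrium with $2^{n+1}$ memory states. The memory consists of the set of players who have reached their goal, together with one bit. For rational weights, the equilibrium is computable in time polynomial in $2^n$ and the size of the game.
\end{corollary}

\begin{proof}
Let $I(v)=\{i\mid v\in F_i\}$. The vertices of the extended game are the pairs $(v,I)$ with $I(v)\subseteq I\subseteq\Pi$, owned by the owner of $v$. Each edge $(v,w)$ gives an edge from $(v,I)$ to $(w,I\cup I(w))$, with the same weights. The goal set of player $i$ is $\{(v,I)\mid i\in I\}$, which is absorbing.

The plays from $v_0$ correspond bijectively to the plays from $(v_0,I(v_0))$, with the same costs. We apply Theorem~\ref{th:secure}(2) to the extended game, and store $I$ in the memory.
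\end{proof}

\begin{remark}
Positivity cannot be dropped. Let player~1 own a vertex that has a loop with weights $(0,1)$ and an edge with weights $(1,1)$ to the common goal. Never leaving the vertex is not optimal for player~1. Any play that reaches the goal is $\prec_1$-improved by taking the loop once more. So there is no secure equilibrium.
\end{remark}

\section{Memory of Subgame Perfect Equilibria}\label{sec:spe}

The punishment $\tau$ need not be rational for the players who carry it out. We show that this is unavoidable: under subgame perfection, no bound independent of the graph is possible.

\begin{theorem}\label{th:spe}
For every $L\ge2$, there is a three-player shortest-path game with positive weights and $4L+1$ vertices in which, in every subgame perfect equilibrium, the strategy of player~$3$ needs at least $L$ memory states. The same bound holds in a three-player reachability game with unit weights, absorbing goal sets and $O(L^3)$ vertices.
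\end{theorem}

\begin{proof}
The arena consists of the goal $g$, which carries a loop, and a cycle of $4L$ vertices $p_k,q_k,r_k,s_k$ with $1\le k\le L$. We write $p_{L+1}=p_1$. Starting from the initial vertex $p_2$, the order along the cycle is
\[
p_2,s_1,\ p_3,s_2,\ \dots,\ p_{L+1},s_L,\quad r_L,q_L,\ r_{L-1},q_{L-1},\ \dots,\ r_1,q_1 .
\]
Player~1 owns the $q_k$, player~2 owns the $r_k$ and the $s_k$, and player~3 owns the $p_k$. Every vertex of the cycle also has an edge to $g$. To take this edge is to \emph{stop} at that vertex.

Each player ranks the vertices of the cycle. From worst to best, the rankings are
\[
\begin{array}{ll}
\text{player 1:}& p_1,q_1,\ p_2,q_2,\ \dots,\ p_L,q_L,\ \text{then all the $r_k$ and $s_k$};\\
\text{player 2:}& q_L,r_L,s_L,\ \dots,\ q_1,r_1,s_1,\ \text{then all the $p_k$};\\
\text{player 3:}& s_1,p_2,\ s_2,p_3,\ \dots,\ s_L,p_{L+1},\ \text{then all the $q_k$ and $r_k$}.
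\end{array}
\]
The last group of each line is ordered arbitrarily. If $x$ is the $j$-th best vertex for player $i$, then $\omega_i(x,g)=5Lj$. All other weights equal $1$. Fix a subgame perfect equilibrium.

\smallskip\noindent\emph{After any history that ends on the cycle, the equilibrium stops within fewer than $4L$ further edges of the cycle.} Otherwise it moves on at every vertex of the cycle. If it never stops, any player gains by stopping. Suppose that it stops at $y$. There is a vertex $x$ whose owner prefers $x$ to $y$: for $y=p_k,q_k,r_k,s_k$, take $x=q_k,r_k,s_k,p_{k+1}$ respectively. This owner gains by stopping at $x$, a contradiction.

\smallskip
Call the vertex at which the equilibrium stops after a history $h$ the \emph{label} of $h$. Let $h$ end at a vertex $x$ of the cycle, and let $x'$ be the next one. Moving on adds a delay of at most $4L$, whereas the weights of distinct stopping edges differ by at least $5L$. Hence the label of $h$ is the one that the owner of $x$ prefers among $x$ and the label of $hx'$.

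Let $h_j$ be the history that goes $j$ times around the cycle, and let $y_j$ be its label. We obtain $y_j$ from $y_{j+1}$ by applying the preceding rule once at each vertex, in the order
\[
q_1,r_1,\ \dots,\ q_L,r_L,\quad s_L,p_{L+1},\ \dots,\ s_1,p_2 .
\]
After $s_1$ has been processed, the label is $s_1$ or some $p_k$. Player~3 prefers $p_2$ to $s_1$. So every $y_j$ is one of the $p_k$.

Suppose that $y_{j+1}=p_m$ with $1\le m\le L$. By the rankings, the label evolves as follows.
\begin{itemize}
\item It stays $p_m$ at $q_k$ and $r_k$ for $k<m$. It becomes $q_m$ at $q_m$, and then $r_m$ at $r_m$.
\item It stays $r_m$ at $q_k$, $r_k$, $s_k$ and $p_{k+1}$ for $k>m$. It becomes $s_m$ at $s_m$, and then $p_{m+1}$ at $p_{m+1}$.
\item It stays $p_{m+1}$ at $s_k$ and $p_{k+1}$ for $k<m$.
\end{itemize}
Thus $y_j=p_{m+1}$. It follows that $y_0,\dots,y_{L-1}$ are pairwise distinct.

After $h_j$, the vertex $y_j$ is the first vertex along the cycle at which player~3 stops. It is therefore determined by the memory state of player~3 after $h_j$. So this memory has at least $L$ states.

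For the second statement, replace each edge $(x,g)$ by a new path of $20L^2$ edges that ends in a loop. On this path, put in $F_i$ the vertices at distance at least $\omega_i(x,g)$ from $x$. With unit weights, all costs are the same as before, and the same proof applies.
\end{proof}

\section{Conclusion and Perspectives}

We have determined the memory needed for the existence of equilibria in shortest-path games and terminal games. One bit suffices for Nash equilibria, and for secure equilibria provided that the weights are positive. It cannot be dispensed with. For subgame perfect equilibria, the memory may have to grow linearly with the graph. For reachability games with arbitrary goal sets and positive weights, secure equilibria need at most one bit beyond the set of visited goals.

The main question left open is whether the term $k$ in Theorem~\ref{th:nash} can be removed. Our argument relies on the fact that keeping the token inside a set helps no deviator beyond the value $c_i(C)$. This fails when the set contains goal vertices. The same obstacle arises for parity and mean-payoff objectives, and it would be interesting to know whether the memory must grow with the number of players there.

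A second direction concerns chance. The equilibria of Theorem~\ref{th:main} work from all vertices at once, and hence also from a random initial vertex. We do not know whether constant memory suffices when chance vertices lie on cycles.

\end{document}
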